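\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wE}{\widetilde E}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}

\title[Lossless estimates for the hyperbolic Schr\"odinger equation]
{Lossless Strichartz estimates for the hyperbolic Schr\"odinger equation on the two dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note treats the hyperbolic counterpart of Bourgain's conjecture on lossless periodic Strichartz estimates in dimension two. On the square torus, stationary solutions force a loss of derivatives in every $L^p$ with $p>2$. We show that for $p<4$ they and their Galilean images are the only obstruction, and we determine the $L^p$ norm of every solution up to constants. This follows from a null form estimate whose constant does not depend on the frequencies. As an application we characterize the $\Lambda(p)$ subsets of the integer hyperbolic paraboloid for $2<p<4$. The range of exponents in the estimates and the growth of their constants are sharp.
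\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the hyperbolic Schr\"odinger equation
\begin{equation}
\label{equation}
(i\partial_t+\Box)u=0;\quad u|_{t=0}=u_0,\qquad \Box=\partial_x\partial_y,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. The operator $\partial_x^2-\partial_y^2$ reduces to this one, see Remark \ref{remark_square}. Solutions are $2\pi$-periodic in time, so we regard them as functions on $\T^3$. All tori carry their Haar probability measure. We prove space-time estimates for \eqref{equation} which involve no derivative of the data and no factor depending on its frequencies.

For the elliptic equation, Bourgain \cite{Bourgain} conjectured that
\begin{equation}
\label{elliptic}
\norm{e^{it\Delta}u_0}_{L^p(\T^{d+1})}\le C_p\norm{u_0}_{L^2(\T^d)},\quad 2\le p<2+\frac4d .
\end{equation}
With a factor $N^\ep$, for data with frequencies at most $N$, this is proved in \cite{Bourgain} for $d\le2$ and by Bourgain and Demeter \cite{BD1} for all $d$. When $d=2$ and $p=4$, Herr and Kwak \cite{HK} found the sharp factor $(\log\#S)^{1/4}$, where $S$ is the Fourier support. Very recently \eqref{elliptic} was proved for $d=1$ by Deng, Fan, Guo, Guo and Luo (see \cite[Section 1.3]{Yang}) and for $d=2$ by Yang \cite{Yang}. Both proofs sort the frequencies modulo powers of $3$.

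For \eqref{equation} the estimate \eqref{elliptic} is false for every $p>2$, since any function of $x$ alone or of $y$ alone is a stationary solution. Godet and Tzvetkov \cite{GT} and Wang \cite{Wang} proved
\begin{equation}
\label{GTW}
\norm{e^{it\Box}u_0}_{L^4(\T^3)}\le C\norm{u_0}_{H^{1/4}(\T^2)},
\end{equation}
and these solutions show that $1/4$ cannot be lowered. Decoupling inequalities for surfaces of negative curvature are given in \cite{BD2,GMO,DW}, and Liu and Zheng \cite{LZ} obtain periodic estimates by separating the interactions along null lines from the others. All these refinements lose a factor $N^\ep$. For sharp estimates on certain tori without closed null lines we refer to \cite{LSW}.

Our aim is to find the correct form of \eqref{elliptic} for \eqref{equation} and to prove it in the whole range $p<4$. Write
$$
u_0(x,y)=\sum_{n\in\Z}g_n(x)e^{iny}=\sum_{m\in\Z}h_m(y)e^{imx}.
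$$
Then the solution is
\begin{equation}
\label{transport}
u=\sum_{m,n}\widehat{u_0}(m,n)e^{i(mx+ny-mnt)}=\sum_ng_n(x-nt)e^{iny}=\sum_mh_m(y-mt)e^{imx}.
\end{equation}
Each term in the last two sums is a Galilean image of a stationary solution. The following consequence of our main result (Theorem \ref{main}) says that these terms, taken one at a time, account for the entire loss.

\begin{theorem}
\label{theorem_1}
There is an absolute constant $C$ such that, for $2\le p<4$ and $u_0\in L^2(\T^2)$,
\begin{equation}
\label{two_sided}
\norm{e^{it\Box}u_0}_{L^p(\T^3)}^p\le C\Big(\frac{\norm{u_0}_{L^2(\T^2)}^p}{4-p}+\sum_n\norm{g_n}_{L^p(\T)}^p+\sum_m\norm{h_m}_{L^p(\T)}^p\Big).
\end{equation}
Conversely, $\norm{u_0}_{L^2}^p$ and each of the two sums are at most the left hand side.
\end{theorem}

Section \ref{section_main} contains the main result and its consequences, and Section \ref{section_proof} contains its proof. In Section \ref{section_optimality} we check that \eqref{two_sided} has no analogue for $p\ge4$ and that the factor $(4-p)^{-1}$ is necessary.

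\section{Main result}
\label{section_main}
Let $\Pi$ be the orthogonal projection which keeps the spatial frequencies $(a,b)$ with $ab\neq0$. It removes the averages in $x$ and in $y$, so its norm on $L^q(\T^3)$ is at most $4$ for $1\le q\le\infty$. By \eqref{transport} and Parseval's identity,
\begin{equation}
\label{density}
|u|^2=\Pi|u|^2+V+V'-\norm{u_0}_{L^2}^2,
\end{equation}
where
$$
V=\sum_n|g_n(x-nt)|^2,\qquad V'=\sum_m|h_m(y-mt)|^2 .
$$
For general $L^2$ data, $V$ and $V'$ are merely integrable. The remaining term is much better.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that, for $1\le q<2$ and $u_0,v_0\in L^2(\T^2)$, the solutions $u=e^{it\Box}u_0$ and $v=e^{it\Box}v_0$ satisfy
\begin{equation}
\label{null_form}
\norm{\Pi(u\overline v)}_{L^q(\T^3)}\le\frac{C}{\sqrt{2-q}}\,\norm{u_0}_{L^2(\T^2)}\norm{v_0}_{L^2(\T^2)}.
\end{equation}
\end{theorem}

As far as we know, \eqref{null_form} with a constant independent of the frequencies was not known for any $q>1$.

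\begin{remark}
\label{remark_square}
If $w$ solves $(i\partial_t+\partial_x^2-\partial_y^2)w=0$ on $\T^2$, then $w(t,x+y,x-y)$ solves \eqref{equation}. This substitution preserves Haar measure. Hence the results apply to $w$, with $x\pm y$ as null coordinates.
\end{remark}

\begin{remark}
Let $u_k$ be solutions of unit mass. By \eqref{density} and \eqref{null_form}, every weak-$*$ limit of the measures $|u_k|^2dt\,dx\,dy$ is the sum of a measure invariant under translations in $y$, a measure invariant under translations in $x$, and a function belonging to $L^q$ for all $q<2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem_1}]
Let $q=p/2$, $\norm{u_0}_{L^2}=1$ and $z_n=|g_n(x-nt)|^2$. Since $V$ is the average of $|u|^2$ in $y$, we have $\sum_n\int z_n^q\le\int V^q\le\norm u_{L^p}^p$. The same holds for $V'$, and the lower bounds follow. For $n\ne n'$ the functions $z_n$ and $z_{n'}$ are independent. Jensen's inequality for the measure with density proportional to $z_n$ therefore gives
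$$
\int V^q\le\sum_n\int z_n^q+\sum_n\int z_n\Big(\sum_{n'\neq n}z_{n'}\Big)^{q-1}\le\sum_n\norm{g_n}_{L^p}^p+1 .
$$
Together with the same bound for $V'$, \eqref{density} and \eqref{null_form}, this proves \eqref{two_sided}.
\end{proof}

Recall that a set $\Gamma\subset\Z^d$ is a $\Lambda(p)$ set, $p>2$, if $\norm F_{L^p}\le C\norm F_{L^2}$ for all trigonometric polynomials $F$ with frequencies in $\Gamma$. The best $C$ is its $\Lambda(p)$ constant.

\begin{corollary}
\label{corollary}
Let $2<p<4$ and $S\subset\Z^2$.
\begin{enumerate}
\item One has $\norm{e^{it\Box}u_0}_{L^p(\T^3)}\le C_p\norm{u_0}_{L^p(\T^2)}$.
\item The set $\{(m,n,mn);\ (m,n)\in S\}$ is a $\Lambda(p)$ set if and only if the horizontal and vertical sections of $S$, viewed as subsets of $\Z$, have uniformly bounded $\Lambda(p)$ constants.
\item If $S$ is finite and contains the frequencies of $u_0$ and $v_0$, then
$$
\norm{\Pi(u\overline v)}_{L^2(\T^3)}\le C\sqrt{\log(2+\#S)}\,\norm{u_0}_{L^2}\norm{v_0}_{L^2}.
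$$
\end{enumerate}
\end{corollary}

\begin{proof}
For every $p\ge2$, Parseval's identity and H\"older's inequality in $y$ give
\begin{equation}
\label{slices}
\sum_n\norm{g_n}_{L^p}^p\le\int_\T\Big(\sum_n|g_n|^2\Big)^{p/2}\le\norm{u_0}_{L^p}^p,
\end{equation}
and likewise for $h_m$. This proves (1). If the sections have constants at most $\lambda$, then $\sum\norm{g_n}_{L^p}^p\le\lambda^p\sum\norm{g_n}_{L^2}^p\le\lambda^p\norm{u_0}_{L^2}^p$, and likewise for $h_m$. Thus (2) follows from the two halves of Theorem \ref{theorem_1}. For (3), normalize the data in $L^2$ and note that $|\Pi(u\overline v)|\le4\#S$. Then use \eqref{null_form} with $2-q=1/\log(2+\#S)$.
\end{proof}

For example, $\{(m,\sigma(m),m\sigma(m));\ m\in\Z\}$ is a $\Lambda(p)$ set for $2<p<4$, uniformly over all injections $\sigma:\Z\to\Z$.

\section{Proof of Theorem \ref{main}}
\label{section_proof}
We sort the frequencies $(a,b)$ of $|u|^2$ by the exact powers $3^i$ and $3^j$ dividing $a$ and $b$. This is a $3$-adic version of the two-parameter decomposition used on $\R^2$ by Lee \cite{Lee} and Vargas \cite{Vargas}. For a fixed value of $j-i$ we adapt Yang's argument \cite[Section 2.3]{Yang}. The negative power weight, the function $\Phi$, the conditional averaging in Lemma \ref{lemma_line} and the constant $4/(5-\delta)$ below are due to Yang. The new problem is to sum over $j-i$, which has no elliptic counterpart. It is solved in Proposition \ref{proposition_refined} and Lemma \ref{lemma_sum}.

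In this section $f$ is a trigonometric polynomial on $\T^2$, $u=e^{it\Box}f$, and unlabelled integrals are taken over $\T^3$. We say that $e^{i(ax+by-\tau t)}$ has frequency $(a,b,\tau)$. Two frequencies $(m+a,n+b)$ and $(m,n)$ of $f$ produce in $|u|^2$ the frequency $(a,b,\tau)$ with
\begin{equation}
\label{tau}
\tau=an+bm+ab .
\end{equation}
For integers $i,j\ge0$ and $\omega=\pm1$ we define two real functions.
\begin{itemize}
\item $A_{ij}=A_{ij}[f]$ is the part of $|u|^2$ with $3^i\mid a$ and $3^j\mid b$.
\item $D^\omega_{ij}=D_{ij}^\omega[f]$ is the part of $|u|^2$ with $(a,b)=(3^ia',3^jb')$ and $b'\equiv\omega a'\not\equiv0 \pmod 3$.
\end{itemize}
Thus $\Pi|u|^2=\sum_{i,j,\omega}D_{ij}^\omega$, and the sum is finite.

For $S\subset\Z^2$ let $f_S$ be the part of $f$ with frequencies in $S$, and put $u_S=e^{it\Box}f_S$ and $\mu(S)=\norm{f_S}_{L^2}^2$. Sets with $\mu(S)=0$ are omitted from all sums. A \emph{cell of order $(i,j)$} is a set
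$$
P=(m_0+3^i\Z)\times(n_0+3^j\Z),\quad 0\le m_0<3^i,\ 0\le n_0<3^j .
$$
We have $A_{ij}=\sum_P|u_P|^2$, the sum being over these cells. Similarly $A_{i+1,j+1}+D_{ij}^\omega=\sum_S|u_S|^2$ for a partition of $\Z^2$ into sets $S$, each made of three cells of order $(i+1,j+1)$. Hence $|D_{ij}^\omega|\le2A_{i+1,j+1}$.

For $P$ as above define $f^P$ by $\widehat{f^P}(m,n)=\widehat f(m_0+3^im,n_0+3^jn)$. Then
\begin{equation}
\label{rescaling}
A_{i+k,j+l}[f_P]=A_{kl}[f^P]\circ T,\qquad D^\omega_{i+k,j+l}[f_P]=D^\omega_{kl}[f^P]\circ T
\end{equation}
for $k,l\ge0$, where $T(x,y,t)=(3^i(x-n_0t),3^j(y-m_0t),3^{i+j}t)$ preserves the measure of $\T^3$.

The only results we quote are Burkholder's theorem \cite{Burkholder} and Doob's maximal inequalities \cite{Doob}. The first says that changing the signs of martingale differences is a bounded operation on $L^q$, $1<q<\infty$. The second says that the martingale maximal function is bounded on these spaces and is of weak type $(1,1)$. The constants are uniform for $3/2\le q\le2$. We use them in the following form.

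\begin{proposition}
\label{proposition_martingale}
Let $\norm f_{L^2}=1$ and $3/2\le q\le2$. Put
$$
W=\Pi|u|^2,\qquad \Sigma=\Big(\sum_{i,j,\omega}|D_{ij}^\omega|^2\Big)^{1/2},\qquad M=1+\sup_{i,j}A_{ij}.
$$
Then $\norm W_{L^q}\le C\norm\Sigma_{L^q}$ and $\int M^{1/2}\le C(1+\norm W_{L^q})^{1/2}$.
\end{proposition}

\begin{proof}
Let $\E_i$ be the average over the translations of $x$ by $2\pi3^{-i}\Z$, and let $\E_j'$ be its analogue in $y$. They are conditional expectations for two decreasing filtrations, and
$$
D_{ij}:=D_{ij}^{+}+D_{ij}^{-}=(\E_i-\E_{i+1})(\E_j'-\E_{j+1}')|u|^2 .
$$
Burkholder's theorem in each variable gives $\norm W_{L^q}\le C\norm{\sum\ep_i\ep_j'D_{ij}}_{L^q}$ for all signs $\ep_i,\ep_j'$. Averaging the $q$-th power over the signs and using $q\le2$, we get the first bound. By \eqref{density},
$$
M\le\sup_{i,j}|\E_i\E_j'W|+\sup_i\E_iV+\sup_j\E_j'V'.
$$
We apply Doob's $L^q$ inequality twice to the first term, and the weak type inequality to the other two. Since $\int V=\int V'=1$, the second bound follows.
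\end{proof}

From now on $3/4\le\delta<1$ and $\kappa=1+\delta$. The constants $C$ do not depend on $\delta$. We set
$$
\psi(A,D)=A^{\delta-1}D^2,\qquad I_{ij}^\omega(f,s)=\int\psi\big(s+A_{i+1,j+1}[f],D_{ij}^\omega[f]\big),\quad s\ge0 .
$$
Note that $\psi$ decreases in $A$. The core of the proof is the estimate
\begin{equation}
\label{key}
\sum_{i,j,\omega}I_{ij}^\omega(f,1)\le\frac C{1-\delta},\qquad\norm f_{L^2}=1 .
\end{equation}

We need a few elementary inequalities. For a finite family $z=(z_c)$ of non-negative numbers, and for a non-negative random variable $Y$ with finitely many values and positive mean, let
$$
\Phi(z)=\Big(\sum_cz_c\Big)^\kappa-\sum_cz_c^\kappa,\qquad G(Y)=\E Y^\kappa-(\E Y)^\kappa .
$$
Sums over $c\neq c'$ always run over ordered pairs. The convexity of $G$, which underlies \eqref{gap}, is well known, see \cite{LO}.

\begin{lemma}
Let $\theta_c>0$ and $\sum\theta_c\le1$. For $A_c>0$, $D_c\in\R$ and $z\ne0$,
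\begin{gather}
\label{convex}
\psi\Big(\sum A_c,\sum D_c\Big)\le\sum\theta_c^{-\delta}\psi(A_c,D_c),\\
\label{gap}
G\Big(\sum Y_c\Big)\le\sum\theta_c^{-\delta}G(Y_c),\qquad0\le G(Y)\le\delta\,\E\,\psi(\E Y,Y-\E Y),\\
\label{Phi}
\Phi(z)\le\Big(\sum z_c\Big)^{\delta-1}\sum_{c\ne c'}z_cz_{c'}\le\frac4{\delta(5-\delta)}\Phi(z).
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\sum\theta_c^\delta A_c^{1-\delta}\le(\sum A_c)^{1-\delta}$, and \eqref{convex} follows by Cauchy--Schwarz. With $D=Y-\E Y$, Taylor's formula reads
$$
G(Y)=\kappa\delta\int_0^1(1-\lambda)\,\E\,\psi(\E Y+\lambda D,D)\,d\lambda .
$$
Now \eqref{gap} follows from \eqref{convex} and from $\E Y+\lambda D\ge(1-\lambda)\E Y$.

In \eqref{Phi} we may take $\sum z_c=1$. Then $\Phi(z)=\sum z_c(1-z_c^\delta)$, and the middle term is $\sum z_c(1-z_c)$. It remains to use
$$
\delta(1-z_c)+\tfrac12\delta(1-\delta)(1-z_c)^2\le1-z_c^\delta\le1-z_c
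$$
and
$$
\sum_c z_c(1-z_c)^2=\sum_{c\ne c'}z_cz_{c'}\Big(1-\frac{z_c+z_{c'}}2\Big)\ge\frac12\sum_{c\ne c'}z_cz_{c'}.\qedhere
$$
\end{proof}

The nine cells of order $(1,1)$ will be denoted by $c$ and identified with the points $(m_c,n_c)$ of $\F_3^2$. An \emph{$\omega$-line} is the union $R$ of the three cells $c$ with a given value of $n_c-\omega m_c$. There are three $\omega$-lines, and each of them meets each $(-\omega)$-line in one cell. We write $z_c=|u_c|^2$ and
$$
\Phi_R=\Phi\big((\mu(c))_{c\subset R}\big),\qquad\beta_R=\sum_{c\neq c'\subset R}\mu(c)\mu(c').
$$

\begin{lemma}
\label{lemma_orthogonality}
Let $s\ge0$.
\begin{enumerate}
\item If $r\ge1$, then $I_{rr}^\omega(f,s)\le\sum_RI_{rr}^\omega(f_R,s)$, where $R$ runs over the $(-\omega)$-lines.
\item If $j>i$, then $I_{ij}^\omega(f,s)\le\sum_PI_{ij}^\omega(f_P,s)$, where $P$ runs over the cells of order $(0,1)$. The symmetric statement holds if $i>j$.
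\item If $R$ is an $\omega$-line, then
$$
I_{00}^\omega(f_R,s)=\int\Big(s+\sum_{c\subset R}z_c\Big)^{\delta-1}\sum_{c\ne c'\subset R}z_cz_{c'}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\min(i,j)+1$. By \eqref{tau}, the frequencies of $A_{i+1,j+1}$ lie in $3^k\Z^3$. So the weight $(s+A_{i+1,j+1})^{\delta-1}$ is invariant under the translations by $2\pi3^{-k}\Z^3$. Averaging over them, we see that pieces of $D_{ij}^\omega$ whose frequencies lie in different classes modulo $3^k$ are orthogonal for this weight.

In (1) we have $D_{rr}^\omega[f]=\sum_cD_{rr}^\omega[f_c]$. Since $2r\ge r+1$, the frequencies of $D_{rr}^\omega[f_c]$ satisfy
$$
\tau\equiv3^ra'(n_c+\omega m_c)\pmod{3^{r+1}},\qquad a'\not\equiv0\pmod3 .
$$
Their class therefore determines the $(-\omega)$-line containing $c$, and the functions $D_{rr}^\omega[f_R]$ are orthogonal. We conclude using $A_{r+1,r+1}[f]\ge A_{r+1,r+1}[f_R]$.

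The proof of (2) is the same. Here $\tau\equiv3^ia'n\pmod{3^{i+1}}$, which determines $n$ modulo $3$.

In (3) we have $D_{00}^\omega[f_R]=\sum_{c\neq c'\subset R}u_c\overline{u_{c'}}$. If $n_c=\omega m_c+l$ on $R$, the frequencies of $u_c\overline{u_{c'}}$ satisfy
$$
a\equiv m_c-m_{c'}\not\equiv0,\qquad\tau\equiv a\big(\omega(m_c+m_{c'})+l\big)\pmod3 .
$$
They determine $c$ and $c'$, so the products are orthogonal.
\end{proof}

We first study the terms of \eqref{key} with $i=j$. Put
$$
E^\omega(f)=\sum_{r\ge0}I_{rr}^\omega(f,0),\qquad\wE^\omega(f)=\sum_{r\ge0}I_{rr}^\omega(f,\norm f_{L^2}^2)\le E^\omega(f).
$$
Both are homogeneous of degree $2\kappa$ in $f$. Since $D_{00}^\omega[f_c]=0$, \eqref{rescaling} shows that each takes the same value on $f_c$ and on $f^c$. Suppose that $\norm f_{L^2}=1$ and that the numbers $\theta_c>0$ have sum at most $1$ on every $(-\omega)$-line. Then Lemma \ref{lemma_orthogonality} (1) and \eqref{convex} give
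\begin{equation}
\label{deep}
\sum_{r\ge1}I_{rr}^\omega(f,0)\le\sum_c\theta_c^{-\delta}E^\omega(f_c),\qquad\sum_{r\ge1}I_{rr}^\omega(f,1)\le\sum_c\theta_c^{-\delta}\wE^\omega(f_c).
\end{equation}
For the second bound we have also used $1\ge\sum_{c\subset R}\mu(c)$. The next lemma deals with $r=0$.

\begin{lemma}
\label{lemma_line}
Let $\norm f_{L^2}=1$, let $R$ be an $\omega$-line and put $\theta_c=\mu(c)/\mu(R)$. Then
\begin{align}
\label{line_1}
I_{00}^\omega(f_R,0)&\le\frac4{\delta(5-\delta)}\Big(\Phi_R+\delta\sum_{c\subset R}(\theta_c^{-\delta}-1)E^{-\omega}(f_c)\Big),\\
\label{line_2}
I_{00}^\omega(f_R,1)&\le\beta_R+8\sum_{c\subset R}\wE^{-\omega}(f_c).
\end{align}
\end{lemma}

\begin{proof}
Fix $r\ge1$ and $X=(x,y,t)\in\T^3$. Let $\nu$ be uniformly distributed in $\{0,1,2\}^3$ and put $X_\nu=X+2\pi3^{-r-1}\nu$. For $c\subset R$ set
$$
Z_c=A_{rr}[f_c](X_\nu),\qquad\bar Y_c=A_{r+1,r+1}[f_c](X),\qquad d_c=D_{rr}^{-\omega}[f_c](X_\nu).
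$$
For almost every $X$, all $\bar Y_c$ are positive. Consider the $\F_3$-valued random variables
$$
\sigma=\nu_1-\omega\nu_2-(n_c-\omega m_c)\nu_3,\qquad\zeta_c=\nu_2-m_c\nu_3 .
$$
The first does not depend on $c\subset R$. For $c\ne c'$ the triple $(\sigma,\zeta_c,\zeta_{c'})$ is uniformly distributed in $\F_3^3$.

By \eqref{tau}, a frequency $3^r(a',b',\tau')$ of $A_{rr}[f_c]$ has $\tau'\equiv a'n_c+b'm_c\pmod3$. Passing from $X$ to $X_\nu$ multiplies the corresponding exponential by
$$
\exp\Big(\frac{2\pi i}3\big(a'\sigma+(b'+\omega a')\zeta_c\big)\Big).
$$
Hence $Z_c$ is a function of $(\sigma,\zeta_c)$, and
$$
Y_c:=\E(Z_c\mid\sigma)=\bar Y_c+d_c,\qquad\E Y_c=\bar Y_c .
$$
Let $H(z,w)$ be concave in each variable separately, and let $J$ be a set of cells of $R$ other than $c$. Jensen's inequality, conditionally on $(\sigma,\zeta_c)$ and then on $\sigma$, yields
\begin{equation}
\label{Jensen}
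\E H\Big(Z_c,\sum_{c'\in J}Z_{c'}\Big)\le\E H\Big(Y_c,\sum_{c'\in J}Y_{c'}\Big).
\end{equation}

First take $H(z,w)=z(z+w)^\delta-z^\kappa$. It is concave in $w$. It is concave in $z$ because
$$
\partial_z^2H=\delta(1-\delta)w(z+w)^{\delta-2}-\kappa\delta\big(z^{\delta-1}-(z+w)^{\delta-1}\big)\le0
$$
by the mean value theorem. As $\Phi(z)=\sum_cH(z_c,\sum_{c'\neq c}z_{c'})$, \eqref{Jensen} and \eqref{gap} give
\begin{align*}
\E\Phi(Z)\le\E\Phi(Y)&=\Phi(\bar Y)+G\Big(\sum_cY_c\Big)-\sum_cG(Y_c)\\
&\le\Phi(\bar Y)+\delta\sum_c(\theta_c^{-\delta}-1)\,\E\,\psi(\bar Y_c,d_c).
\end{align*}
We integrate in $X$ and sum over $r\ge1$. The terms containing $\Phi$ telescope. Since $A_{11}[f_c]=z_c$, and $A_{rr}[f_c]=\mu(c)$ for large $r$, we get
$$
\int\Phi\big((z_c)_{c\subset R}\big)\le\Phi_R+\delta\sum_{c\subset R}(\theta_c^{-\delta}-1)E^{-\omega}(f_c).
$$
Lemma \ref{lemma_orthogonality} (3) and \eqref{Phi} now give \eqref{line_1}.

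Next take $H(z,w)=(1+z+w)^\kappa-(1+z)^\kappa-(1+w)^\kappa+1$, which is also separately concave. Integrating $\partial_z\partial_wH$ we find
\begin{equation}
\label{H}
(1+z+w)^{\delta-1}zw\le\frac{H(z,w)}{\kappa\delta}\le zw .
\end{equation}
For $c\ne c'$, \eqref{Jensen} and \eqref{gap} give
\begin{align*}
\E H(Z_c,Z_{c'})&\le H(\bar Y_c,\bar Y_{c'})+G(1+Y_c+Y_{c'})\\
&\le H(\bar Y_c,\bar Y_{c'})+2\delta\,\E\big(\psi(1+\bar Y_c,d_c)+\psi(1+\bar Y_{c'},d_{c'})\big).
\end{align*}
We telescope as before and use \eqref{H} and $\mu(c),\mu(c')\le1$. This gives
$$
\int(1+z_c+z_{c'})^{\delta-1}z_cz_{c'}\le\mu(c)\mu(c')+2\wE^{-\omega}(f_c)+2\wE^{-\omega}(f_{c'}).
$$
Each cell occurs in at most four ordered pairs, so \eqref{line_2} follows from Lemma \ref{lemma_orthogonality} (3).
\end{proof}

Set $K=4/(\delta(1-\delta))$. We shall use the identities
\begin{equation}
\label{identities}
\frac{4(1+\delta K)}{\delta(5-\delta)}=K,\qquad\sum_{c\subset R}\bigg(\Big(\frac{\mu(c)}{\mu(R)}\Big)^{-\delta}-1\bigg)\mu(c)^\kappa=\Phi_R .
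\end{equation}

\begin{proposition}
\label{proposition_diagonal}
For both signs $\omega$ one has $E^\omega(f)\le K\norm f_{L^2}^{2\kappa}$. Moreover, $I_{00}^\omega(f_R,0)\le K\Phi_R$ for every $\omega$-line $R$.
\end{proposition}

\begin{proof}
Let $\norm f_{L^2}=1$. By \eqref{line_1} and \eqref{identities}, the second bound holds as soon as the first holds for all $f_c$. We prove the first by induction on the number of frequencies of $f$. If there is only one, then $E^\omega(f)=0$. Otherwise, after replacing $f$ by $f^c$ finitely many times, we may assume that the frequencies do not all lie in one cell $c$. The induction hypothesis then applies to each $f_c$.

Let $R(c)$ be the $\omega$-line containing $c$, and put $\gamma=\sum_c\mu(c)^\kappa\mu(R(c))^{-\delta}$. We apply \eqref{convex} to the three $\omega$-lines, with weights $\mu(R)$, and obtain
$$
I_{00}^\omega(f,0)\le\sum_R\mu(R)^{-\delta}I_{00}^\omega(f_R,0)\le K\sum_R\mu(R)^{-\delta}\Phi_R=K(1-\gamma).
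$$
In \eqref{deep} we take $\theta_c=\mu(c)/\mu(R')$ on each $(-\omega)$-line $R'$. This gives
$$
\sum_{r\ge1}I_{rr}^\omega(f,0)\le K\sum_{R'}\mu(R')^\kappa\le K\gamma .
$$
The last step is \eqref{convex} with $A_c=D_c=\mu(c)$ and weights $\mu(R(c))$, whose sum on each $R'$ is at most $1$. Adding the two bounds closes the induction.
\end{proof}

This bound cannot be summed over the infinitely many values of $j-i$. We now replace it by one which is small when few pairs of frequencies correspond to the given value of $j-i$.

The \emph{children} of a cell $P$ of order $(i,j)$ are the nine cells of order $(i+1,j+1)$ which it contains. They form a $3\times3$ array. Define
$$
\beta(P)=\mu(P)^{-2}\sum_{P',P''}\mu(P')\mu(P''),\qquad e(P)=\mu(P)^{-\kappa}\big(\wE^+(f^P)+\wE^-(f^P)\big),
$$
where the sum is over the ordered pairs of children which lie in different rows and different columns.

\begin{proposition}
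\label{proposition_refined}
For every cell $P$ of order $(i,j)$,
$$
\mu(P)^{3/2}e(P)\le CK\sum_{P'}\mu(P')^{3/2}\beta(P'),
$$
where $P'$ runs over the cells contained in $P$ of order $(i+r,j+r)$, $r\ge0$.
\end{proposition}

\begin{proof}
We claim that, if $\norm f_{L^2}=1$,
\begin{equation}
\label{one_step}
e(\Z^2)\le\sum_c\mu(c)^{3/2}e(c)+CK\beta(\Z^2).
\end{equation}
The proposition follows by applying \eqref{one_step} to $\mu(P)^{-1/2}f^P$ and iterating. The iteration stops, because $e$ vanishes on cells containing only one frequency of $f$.

Put $\eta=27^{-4}$. We call a line $R$ of either sign \emph{heavy} if $\mu(R)\ge\eta$, and \emph{light} otherwise. For a heavy line, \eqref{Phi} gives $\Phi_R\le\eta^{-1}\beta_R$.

In the second bound of \eqref{deep} we take $\theta_c=\mu(c)/\mu(R)$ on heavy $(-\omega)$-lines and $\theta_c=1/3$ on light ones. By Proposition \ref{proposition_diagonal} and \eqref{identities}, a heavy line contributes at most
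$$
\sum_{c\subset R}\wE^\omega(f_c)+K\Phi_R\le\sum_{c\subset R}\wE^\omega(f_c)+K\eta^{-1}\beta_R .
$$
A light line contributes at most $3\sum_{c\subset R}\wE^\omega(f_c)$.

For the term $r=0$, Cauchy--Schwarz gives $I_{00}^\omega(f,1)\le3\sum_RI_{00}^\omega(f_R,1)$, where $R$ runs over the $\omega$-lines. If $R$ is heavy, then $I_{00}^\omega(f_R,1)\le K\eta^{-1}\beta_R$ by Proposition \ref{proposition_diagonal}. If $R$ is light, we use \eqref{line_2}.

Two cells in different rows and different columns lie on exactly one of the six lines, so $\sum_R\beta_R=\beta(\Z^2)$. Adding the bounds for both signs, we obtain
$$
e(\Z^2)\le\sum_{\mu(c)\ge\eta}\mu(c)^\kappa e(c)+27\sum_{\mu(c)<\eta}\mu(c)^\kappa e(c)+4K\eta^{-1}\beta(\Z^2).
$$
Since $\kappa\ge7/4$, we have $\mu(c)^\kappa\le\mu(c)^{3/2}$ for all $c$, and $27\mu(c)^\kappa\le\mu(c)^{3/2}$ if $\mu(c)<\eta$. This proves \eqref{one_step}.
\end{proof}

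The new bound can be summed in both parameters. The reason is a quantitative form of the subadditivity of the entropy $1-\sum p^\lambda$, for which see \cite{Daroczy}.

\begin{lemma}
\label{lemma_sum}
If $\norm f_{L^2}=1$, then $\sum_P\mu(P)^{3/2}\beta(P)\le4$, where $P$ runs over the cells of all orders.
\end{lemma}

\begin{proof}
Fix $P$, and let $(p_{ab})$ be the array of the masses of its children divided by $\mu(P)$. Put $k_a=\sum_bp_{ab}$, $l_b=\sum_ap_{ab}$ and
$$
\Delta_\lambda=1-\sum_ak_a^\lambda-\sum_bl_b^\lambda+\sum_{a,b}p_{ab}^\lambda .
$$
By inclusion and exclusion, $\Delta_2=\beta(P)$. Omitting the indices with $k_a=0$ and writing $\xi_{ab}=p_{ab}/k_a$, we have
$$
\Delta_\lambda=\sum_b\Big(\sum_ak_a\xi_{ab}^\lambda-\Big(\sum_ak_a\xi_{ab}\Big)^\lambda\Big)+\sum_{a,b}p_{ab}(1-k_a^{\lambda-1})(1-\xi_{ab}^{\lambda-1}).
$$
On $[0,1]$ the function $\xi^{3/2}-\xi^2/4$ is convex, and $1-\sqrt\xi\ge(1-\xi)/2$. Comparing the two sums separately, we get $\Delta_2\le4\Delta_{3/2}$.

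Let $\gamma_{ij}$ be the sum of $\mu(P)^{3/2}$ over the cells of order $(i,j)$. We have shown that these cells contribute at most $4(\gamma_{ij}-\gamma_{i+1,j}-\gamma_{i,j+1}+\gamma_{i+1,j+1})$. The sum of these quantities over $0\le i,j<L$ is $4(1-\gamma_{L0}-\gamma_{0L}+\gamma_{LL})$. It is at most $4$ because $\gamma_{LL}\le\gamma_{0L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\norm f_{L^2}=1$ and $k\ge0$. Applying Lemma \ref{lemma_orthogonality} (2) and \eqref{rescaling} $k$ times, we get
$$
I_{i,i+k}^\omega(f,1)\le\sum_PI_{ii}^\omega(f^P,1),
$$
where $P$ runs over the cells of order $(0,k)$. As $\mu(P)\le1$, it follows that
$$
\sum_{i,\omega}I_{i,i+k}^\omega(f,1)\le\sum_P\mu(P)^\kappa e(P)\le\sum_P\mu(P)^{3/2}e(P).
$$
By Proposition \ref{proposition_refined}, this is at most $CK\sum\mu(P')^{3/2}\beta(P')$, summed over the cells whose order $(i,j)$ satisfies $j-i=k$. The case $j-i<0$ is symmetric. Summing over all values of $j-i$ and using Lemma \ref{lemma_sum}, we obtain \eqref{key}.

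To prove \eqref{null_form} we may assume $3/2\le q<2$. Choose $\delta$ so that $1-\delta=(2-q)/(2q)$, which gives $\delta\ge5/6$. In the notation of Proposition \ref{proposition_martingale}, \eqref{key} implies $\int M^{\delta-1}\Sigma^2\le C/(2-q)$. That proposition and H\"older's inequality then yield
$$
\norm W_{L^q}\le C\Big(\int M^{\delta-1}\Sigma^2\Big)^{1/2}\Big(\int M^{1/2}\Big)^{1-\delta}\le\frac C{\sqrt{2-q}}\big(1+\norm W_{L^q}\big)^{\frac{1-\delta}2}.
$$
Since $\norm W_{L^q}$ is finite, it is at most $C(2-q)^{-1/(1+\delta)}$. Now $1/(1+\delta)\le1/2+(2-q)$, and $(2-q)^{-(2-q)}$ is bounded. Hence $\norm{\Pi|u|^2}_{L^q}\le C(2-q)^{-1/2}$.

By homogeneity and polarization, \eqref{null_form} holds for trigonometric polynomials. The map $(u_0,v_0)\mapsto\Pi(u\overline v)$ is continuous from $L^2\times L^2$ to $L^1$, so the general case follows from Fatou's lemma.
\end{proof}

\section{Optimality of Theorems \ref{theorem_1} and \ref{main}}
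\label{section_optimality}
At $p=4$ there is a second obstruction, which does not come from null lines. It is the analogue of the logarithmic example known in the elliptic case, see \cite{Bourgain,HK}.

\begin{proposition}
For $p\ge4$, the estimate \eqref{two_sided} fails whatever constant replaces $(4-p)^{-1}$, and so does Corollary \ref{corollary} \emph{(1)}. No bound of the form \eqref{null_form} holds for $q=2$. The factors $(4-p)^{-1}$ in \eqref{two_sided} and $(2-q)^{-1/2}$ in \eqref{null_form} have the optimal order.
\end{proposition}

\begin{proof}
Let $N$ be large, and let $F_N(y)=\sum_{|n|<N}(1-|n|/N)e^{iny}\ge0$ be the Fej\'er kernel. Put $\varphi=N^{-1}F_N(x)F_N(y)$ and $w=e^{it\Box}\varphi$. Then $\norm\varphi_{L^2}\le1$ and $|w|\le N$. We take $u_0=w(2\pi/N)$, so that $u$ is a time translate of $w$. By \eqref{transport},
$$
|u_0(x,y)|\le\frac1N\sum_{|m|<N}F_N\Big(y-\frac{2\pi m}N\Big)\le2 .
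$$
In view of \eqref{slices}, the two sums in \eqref{two_sided} are at most $2^p$ for every $p\ge2$.

By \eqref{tau} and Parseval's identity,
$$
\norm{\Pi|u|^2}_{L^2}^2=\sum\widehat\varphi(m,n)\,\widehat\varphi(m+a,n+b)\,\widehat\varphi(m',n')\,\widehat\varphi(m'+a,n'+b),
$$
the sum being restricted by $ab\ne0$ and $an+bm=an'+bm'$. All terms are non-negative. We keep those with $|m|,|n|\le N/4$ and
$$
(a,b)=k(r,s),\qquad(m',n')=(m,n)+l(r,-s),
$$
where $r,s$ are coprime, $1\le s\le r\le N/8$ and $1\le k,l\le N/(8r)$. Each of them is at least $(4N)^{-4}$. Their number is at least $cN^4\sum_{r,s}r^{-2}\ge c'N^4\log N$. Therefore, with another $c>0$,
$$
\norm u_{L^4}^4\ge\norm{\Pi|u|^2}_{L^2}^2\ge c\log N .
$$
This proves the assertions for $p\ge4$ and $q=2$. Since $|u|\le N$ and $\big|\Pi|u|^2\big|\le4N^2$, we also have, for $p<4$ and $q<2$,
$$
\norm u_{L^p}^p\ge cN^{p-4}\log N,\qquad\norm{\Pi|u|^2}_{L^q}^q\ge c(4N^2)^{q-2}\log N .
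$$
It remains to take $\log N$ comparable to $(4-p)^{-1}$ in the first bound and to $(2-q)^{-1}$ in the second.
\end{proof}

\begin{remark}
(1) For data of unit mass and $\lambda\ge3$, Theorem \ref{main} with $2-q=1/\log\lambda$ shows that the set where $|\Pi(u\overline v)|>\lambda$ has measure at most $C\lambda^{-2}\log\lambda$. We do not know whether the logarithm can be removed.

(2) The results of this note are linear. They do not settle global well-posedness of the cubic hyperbolic Schr\"odinger equation on $\T^2$, where the terms $V$ and $V'$ in \eqref{density} act as large potentials.
\end{remark}

\end{document}
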